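\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\text{-var}}

\begin{document}

\title{Sharp distance bounds for Gaussian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact order of the largest possible distance between the rough path lifts of two jointly Gaussian processes that are $\epsilon$ apart in $L^2$ and have covariances of bounded $\rho$-variation, $1\le\rho<2$. In the $\sigma$-variation rough path metric, this order is $\epsilon^{1-2\rho/\sigma}$ if $2\rho<\sigma<\frac{2\rho}{\rho-1}$, and $\epsilon^{2-\rho}(\log\frac1\epsilon)^{1-\frac1{2\rho}}$ for all larger $\sigma$. The bounds of Friz--Riedel and Riedel--Xu lose a power of $\epsilon$ and require a hypothesis on the joint covariance, which we remove. We also find the exact order on each level of the signature.

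We give two applications. The logarithm disappears for covariances of finite mixed $(1,\rho)$-variation, and the bounds carry over to solutions of rough differential equations.
\end{abstract}

\noindent\textbf{AMS classification:} 60G15, 60L20

\section{Introduction}

Rough path theory (\cite{L98}) solves differential equations driven by an irregular signal $X$ in terms of the iterated integrals
\begin{align*}
\X^n_{s,t}=\int_{s<u_1<\dots<u_n<t}dX_{u_1}\otimes\dots\otimes dX_{u_n}.
\end{align*}
For a Gaussian process with independent components, Friz and Victoir (\cite{FV10G}, \cite{FV10}) constructed these integrals whenever the covariance has finite $\rho$-variation for some $\rho<2$. Approximation results for the Gaussian rough path $\X$ rest on one question: if two such processes satisfy $\sup_t|X_t-Y_t|_{L^2}\le\epsilon$, how far apart can $\X$ and $\Y$ be?

The best general answer so far is due to Friz and Riedel (\cite{FR14}). They assume that the pairs $(X^i,Y^i)$ are independent and that the \emph{joint} covariance of $(X,Y)$ has finite $\rho$-variation. They bound the $\sigma$-variation distance by $C\epsilon^{1-\rho/\gamma}$ whenever $2\rho<2\gamma<\sigma$ and $\frac1\gamma+\frac1\rho>1$. This gives every exponent strictly smaller than
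\begin{align}\label{theta}
\theta=\min\Big\{1-\frac{2\rho}{\sigma},\ 2-\rho\Big\}.
\end{align}
For $\rho<\frac32$, Riedel and Xu (\cite{RX13}) found a shorter proof that uses only the first two levels, with $3-2\rho$ in place of $2-\rho$. Gassiat and Klose (\cite{GK23}) used the Poincar\'e inequality to obtain distance bounds under a regularity condition on the Cameron--Martin spaces of $X$ and $Y$. They need neither the joint covariance nor independence of the pairs, but their exponents are also restricted by strict inequalities. The loss in the exponent reappears in applications of these bounds; see for instance \cite{H26}.

It is natural to expect that the true bound is $C\epsilon^\theta$. In this article we show that this is correct when the first term in \eqref{theta} is the smaller one, that it is false otherwise, and we identify the missing factor exactly. The reason for the failure is that $\rho$-variation is defined through grids. A grid detects only one frequency in each variable at a given place, while iterated integrals add up the contributions of about $\log\frac1\epsilon$ frequencies. On the second level, these contributions are limited by orthogonality. On the third level, a larger logarithm enters through the variance function $t\mapsto E(X^i_{0,t})^2$, and no later level makes it worse.

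Put $\ell(\epsilon)=\log(e+\frac1\epsilon)$, $\phi_1(\epsilon)=\epsilon$, and $\phi_n(\epsilon)=\epsilon^{2-\rho}\ell(\epsilon)^{\kappa_n}$ for $n\ge2$. Here $\kappa_n=0$ if $\rho=1$, while for $\rho>1$
\begin{align*}
\kappa_2=\frac{\rho-1}{2},\qquad \kappa_n=1-\frac1{2\rho}\quad(n\ge3).
\end{align*}
Note that $\kappa_2\le\kappa_3$. The distance $\varrho^N_{\sigma\var}$ and the $\rho$-variation $V_\rho$ are defined in sections 2 and 3. We prove the following.

\begin{theorem}\label{main}
Let $\rho\in[1,2)$ and $K,\epsilon>0$. Let $(X,Y)\colon[0,T]\to\R^{d+d}$ be a centered Gaussian process with continuous sample paths. Assume that $X^1,\dots,X^d$ are independent, that $Y^1,\dots,Y^d$ are independent, and that for all $i$
\begin{align*}
V_\rho(R_{X^i};[0,T]^2)\le K,\qquad V_\rho(R_{Y^i};[0,T]^2)\le K,\qquad \sup_{t\in[0,T]}|X_t-Y_t|_{L^2}\le\epsilon .
\end{align*}
For every $\sigma>2\rho$ and $N\ge1$ there are constants $C,c>0$, depending only on $\rho,\sigma,N,d,K$, such that the following hold.
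\begin{enumerate}
\item For all $q\ge1$,
\begin{align*}
|\X^N_{0,T}-\Y^N_{0,T}|_{L^q}\le Cq^{N/2}\phi_N(\epsilon).
\end{align*}
\item For all $q\ge1$,
\begin{align*}
|\varrho^N_{\sigma\var}(\X,\Y)|_{L^q}\le Cq^{N/2}\big(\epsilon^{1-\frac{2\rho}\sigma}+\phi_N(\epsilon)\big).
\end{align*}
\item Both bounds are sharp. If $d\ge2$ and $\epsilon\le1$, then for each of them there is a process $(X,Y)$ as above for which the reverse inequality holds with $q=1$ and $c$ in place of $C$. It can be chosen with independent pairs $(X^i,Y^i)$ and with $V_\rho(R_{(X,Y)};[0,T]^2)\le K$.
\end{enumerate}
\end{theorem}

The proof is completed in section 4.3. Two remarks on the statement follow.

\begin{remark}
Let $\sigma_*=\frac{2\rho}{\rho-1}\in(4,\infty]$. In the setting $N\ge\lfloor\sigma\rfloor$ of \cite{RX13}, the worst-case distance as $\epsilon\to0$ has the exact order
\begin{align*}
\epsilon^{1-\frac{2\rho}\sigma}\quad\text{if }\sigma<\sigma_*,\qquad\qquad
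\epsilon^{2-\rho}\big(\log\tfrac1\epsilon\big)^{1-\frac1{2\rho}}\quad\text{if }\sigma\ge\sigma_* .
\end{align*}
By part 3, this cannot be improved even under the stronger hypotheses of \cite{FR14} and \cite{RX13}. For $\rho=1$, part 1 says that every level of the signature is Lipschitz in $\epsilon$.
\end{remark}

\begin{remark}
The covariances between $X^i$ and $Y^j$ are not assumed to have finite variation of any order, nor to vanish for $i\ne j$. Joint Gaussianity cannot be dropped; see Remark \ref{couplings}.
\end{remark}

Section 2 fixes the notation from rough path theory. In section 3 we restate the problem in terms of curves in a Hilbert space and treat the first two levels. Section 4 contains the higher level estimates, the examples for the lower bounds, and the proof of the theorem. Section 5 gives the two applications, and the appendix contains a Kolmogorov criterion.

\medskip
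\noindent\textsc{Notations.} The letters $C$ and $c$ stand for positive constants that never depend on $\epsilon$, on $q$, or on the particular process. We write $\rho'=\frac\rho{\rho-1}\in(2,\infty]$.

\section{Elements from rough path theory}

We refer to \cite{FV10} for background. Intervals are closed and have positive length. A family of intervals is \emph{non-overlapping} if their interiors are pairwise disjoint. For $I=[s,t]$ and a path $x$ we write $|I|=t-s$, $x_I=x_{s,t}=x_t-x_s$, and $\osc(x;I)=\max_{J\subset I}|x_J|$. The set $D_k$ consists of the dyadic subintervals of $[0,1]$ of length $2^{-k}$. The left and right halves of $I\in D_k$ are $I^-$ and $I^+$.

The iterated integrals of a continuous path of bounded variation form a multiplicative functional, that is, they satisfy Chen's identity $\X^n_{s,t}=\sum_{j=0}^n\X^j_{s,u}\otimes\X^{n-j}_{u,t}$ with $\X^0=1$. For $n\ge2$ we have $\sum_{I\in D_k}|\X^n_I|\to0$, so repeated halving gives
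\begin{align}\label{chen}
\X^n_{0,1}=\sum_{k\ge0}\sum_{I\in D_k}\sum_{j=1}^{n-1}\X^j_{I^-}\otimes\X^{n-j}_{I^+}.
\end{align}
We write $\X^{(i_1\dots i_n)}$ for the coordinates of $\X^n$. On every interval they satisfy the shuffle identities $\X^{(ii)}=\frac12(\X^{(i)})^2$, $\X^{(iii)}=\frac16(\X^{(i)})^3$ and
\begin{align}\label{shuffle}
\X^{(iji)}=\X^{(i)}\X^{(ij)}-2\X^{(iij)},\qquad
\X^{(jii)}=\X^{(j)}\X^{(ii)}-\X^{(iji)}-\X^{(iij)}.
\end{align}
All tensor products carry the Hilbert norm. The inhomogeneous variation distance is
\begin{align*}
\varrho^N_{\sigma\var}(\X,\Y)=\max_{n\le N}\ \sup_{\cP}\Big(\sum_{I\in\cP}|\X^n_I-\Y^n_I|^{\sigma/n}\Big)^{n/\sigma},
\end{align*}
where $\cP$ runs over the finite partitions of the time interval. For $N=\lfloor\sigma\rfloor$ it is the $\sigma$-variation rough path metric.

We use two facts on Gaussian variables (\cite[Chapters 3 and 5]{J97}). First, a polynomial $F$ of degree at most $n$ in a Gaussian vector satisfies
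\begin{align}\label{hyper}
|F|_{L^q}\le Cq^{n/2}|F|_{L^2}\quad(q\ge1),\qquad |F|_{L^2}\le C|F|_{L^1},
\end{align}
with $C$ depending only on $n$. Second, if $H\subset L^2$ is a Hilbert space of jointly Gaussian centered variables, the Wick product $h_1\otimes\dots\otimes h_n\mapsto{:}h_1\cdots h_n{:}$ extends to a linear map $W_n\colon H^{\otimes n}\to L^2$ of norm at most $\sqrt{n!}$.

\section{2D variation and Gaussian rough paths}

For a function $R$ of two variables, let $R(I\times J)$ be its rectangular increment over $I\times J$. For a covariance $R_X(s,t)=E(X_s\otimes X_t)$ this is $E(X_I\otimes X_J)$. Set
\begin{align*}
V_\rho(R;[s,t]^2)=\sup_{\cP,\cP'}\Big(\sum_{I\in\cP}\sum_{J\in\cP'}|R(I\times J)|^\rho\Big)^{1/\rho},
\end{align*}
where $\cP$ and $\cP'$ are partitions of $[s,t]$. The lift is defined by the following result, which combines \cite[Theorem 15.33]{FV10}, \cite[Theorem 1]{FV11} and the continuity of Lyons' extension.

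\begin{theorem}[Friz, Victoir]\label{FV}
Let $X$ be a continuous centered Gaussian process with independent components and $V_\rho(R_X;[0,T]^2)<\infty$, where $\rho<2$. Then $X$ has a lift $\X$ which is a geometric $p$-rough path for every $p>2\rho$. On every level, the iterated integrals of the piecewise linear interpolations of $X$ converge to those of $\X$, uniformly in probability, as the mesh tends to zero.
\end{theorem}

\subsection{Reduction to curves in a Hilbert space}

Let $H$ be a finite-dimensional Hilbert space with norm $\|\cdot\|$. For a curve $x$ in $H$ put $R_x(s,t)=\langle x_s,x_t\rangle$.

\begin{definition}
A curve $x\colon[0,1]\to H$ is \emph{normalised} if it is continuous and of bounded variation, $x_0=0$, and $V_\rho(R_x;I^2)\le|I|^{1/\rho}$ for every interval $I$. A \emph{difference} is a curve $z=x-y$ with $x,y$ normalised.

A pair $(X,Y)$ is \emph{$\epsilon$-normalised} if its components are normalised curves $x^i,y^i$ in a finite-dimensional Gaussian Hilbert space $H$, the components of $X$ are independent, those of $Y$ are independent, and $z^i=x^i-y^i$ satisfies $\|z^i_I\|\le\epsilon$ for all $i$ and $I$.
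\end{definition}

A normalised curve satisfies $\|x_I\|\le|I|^{1/(2\rho)}$ and is itself a difference. In particular, every $\epsilon$-normalised pair is $2$-normalised. Since $\phi_n(\epsilon)\ge1$ for $\epsilon>2$, we may always assume $\epsilon\le2$ in the upper bounds. We will also use
\begin{align}\label{phiscale}
\phi_n(\lambda\epsilon)\le\lambda^{2-\rho}\phi_n(\epsilon)\qquad(\lambda\ge1,\ n\ge2).
\end{align}

\begin{lemma}\label{reduction}
It suffices to prove parts 1 and 2 of Theorem \ref{main} for $\epsilon$-normalised pairs.
\end{lemma}

\begin{proof}
Interpolating $X$ and $Y$ linearly on a common partition does not increase $\sup_t|X_t-Y_t|_{L^2}$. It does not increase $V_\rho$ either. Indeed, fix $\cP'$ and confine each point of $\cP$ to a given interpolation cell. The expression defining $V_\rho$ is then a convex function of these ordered points, so it is maximal when all of them are nodes. The same argument applies to $\cP'$. By Theorem \ref{FV} and Fatou's lemma, we may therefore assume that $X$ and $Y$ are piecewise linear.

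Let $\omega(s,t)$ be the sum of $V_\rho(R;[s,t]^2)^\rho$ over the covariances $R$ of the $2d$ components. Concatenating partitions shows that $\omega$ is superadditive. Stopping a piecewise linear process at $t$ instead of $t'$ changes its covariance by $O(|t-t'|)$ in $V_1$, so $\omega(0,\cdot)$ is continuous. Hence $\tau(t)=\omega(0,t)+t/T$ is a homeomorphism onto $[0,\Lambda]$, with $1\le\Lambda\le1+2dK^\rho$ and $\omega(s,t)\le\tau(t)-\tau(s)$. The pair
\begin{align*}
u\mapsto\Lambda^{-1/(2\rho)}(X,Y)_{0,\tau^{-1}(\Lambda u)}
\end{align*}
is $2\epsilon$-normalised. The quantities to be estimated are invariant under time change and homogeneous on each level, so the lemma follows.
\end{proof}

The basic estimate to be proved for $\epsilon$-normalised pairs is
\begin{align}\label{Sn}
|\X^n_{0,1}-\Y^n_{0,1}|_{L^2}\le C\phi_n(\epsilon).
\end{align}
For $I=[s,t]$, the pair $u\mapsto|I|^{-1/(2\rho)}(X,Y)_{s,s+u|I|}$ is $\epsilon|I|^{-1/(2\rho)}$-normalised. Moreover, $(X,0)$ and $(Y,0)$ are $1$-normalised. Thus, once \eqref{Sn} is known on level $n$ for all pairs, it implies
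\begin{align}
|\X^n_I|_{L^2}+|\Y^n_I|_{L^2}&\le C|I|^{\frac n{2\rho}},\label{loc1}\\
|\X^n_I-\Y^n_I|_{L^2}&\le C|I|^{\frac n{2\rho}}\min\big\{1,\phi_n(\epsilon|I|^{-\frac1{2\rho}})\big\}
\le C\phi_{n\vee2}(\epsilon)\,|I|^{\frac{n-2+\rho}{2\rho}}.\label{loc2}
\end{align}
The last step uses \eqref{phiscale} for $n\ge2$, and $\min\{1,u\}\le u^{2-\rho}$ for $n=1$.

\subsection{Gram matrices and oscillations}

We write $\|A\|_r$ for the $\ell^r$ norm of the entries of a matrix $A$, and $A\le B$ for the order of symmetric matrices. The next lemma replaces the hypothesis on the joint covariance.

\begin{lemma}\label{gram}
If $0\le A\le B$, $\|B\|_\rho\le4$, and the diagonal entries of $A$ are at most $\lambda^2$, then $\|A\|_{\rho'}\le4\lambda^{4-2\rho}$ and $\|A\|_2\le4\lambda^{2-\rho}$.
\end{lemma}

\begin{proof}
We have $\|A\|_\infty\le\lambda^2$ and $\|A\|_2^2\le\operatorname{tr}(AB)\le4\|A\|_{\rho'}$. This settles $\rho=1$. For $\rho>1$,
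\begin{align*}
\|A\|_{\rho'}^{\rho'}\le\lambda^{2(\rho'-2)}\|A\|_2^2\le4\lambda^{2(\rho'-2)}\|A\|_{\rho'} .
\end{align*}
Since $\frac{\rho'-2}{\rho'-1}=2-\rho$, the first bound follows, and with it the second.
\end{proof}

Let $G(u_a)$ denote the Gram matrix of a family of vectors $(u_a)$. Let $z=x-y$ be a difference and let $(I_a)$ be non-overlapping. Then $G(z_{I_a})\le B:=2G(x_{I_a})+2G(y_{I_a})$ and $\|B\|_\rho\le4$. Hence
\begin{align}\label{gramz}
\|G(z_{I_a})\|_{\rho'}\le4\max_a\|z_{I_a}\|^{4-2\rho}.
\end{align}
If $w$ is normalised and $(J_a)$ is non-overlapping, H\"older's inequality gives, for any vectors $u_a$,
\begin{align}\label{holder}
\Big\|\sum_au_a\otimes w_{J_a}\Big\|^2=\sum_{a,b}\langle u_a,u_b\rangle\langle w_{J_a},w_{J_b}\rangle
\le\|G(u_a)\|_{\rho'}\le\big\|(\|u_a\|)_a\big\|_{\ell^{\rho'}}^2 .
\end{align}

For a finite sequence $b=(b_m)_{m\ge0}$ we introduce the norm $|b|_*=(\sum_m2^{-m}b_m^2)^{1/2}$. It is the natural one for counting the oscillations of projections of a curve.

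\begin{lemma}\label{count}
Let $z$ be a difference, and for $0\le m\le M$ let $P_m$ be an orthogonal projection of rank at most $2^m$. Let a non-overlapping family of intervals be divided into classes $\cA_0,\dots,\cA_M$. If $\osc(P_mz;I)\ge\lambda$ for all $m$ and all $I\in\cA_m$, then
\begin{align*}
|(\#\cA_m)_m|_*\le4\lambda^{-\rho}.
\end{align*}
\end{lemma}

\begin{proof}
Shrink the intervals so that $\|P_mz_I\|=\lambda$ for $I\in\cA_m$. Let $A$ be the block diagonal matrix with blocks $A_m=G(P_mz_I:I\in\cA_m)$. Since $A_m\le G(z_I:I\in\cA_m)$, the matrix $A$ is dominated by the block diagonal part of the matrix $B$ above. Lemma \ref{gram} gives $\sum_m\|A_m\|_2^2\le16\lambda^{4-2\rho}$. On the other hand, $A_m$ has trace $\lambda^2\#\cA_m$ and rank at most $2^m$, so $\|A_m\|_2^2\ge2^{-m}\lambda^4(\#\cA_m)^2$.
\end{proof}

The following is a version of the classical argument behind Young's inequality (\cite{Y36}). It also records where the integrand is large.

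\begin{lemma}\label{young}
Let $\zeta,\xi\colon[0,1]\to\R^j$ be continuous and of bounded variation, with $\zeta_0=0$ and $\osc(\zeta;[0,1])\le\epsilon$. Put $\lambda_r=2^{-r}\epsilon$. For $r\ge1$ there are finite non-overlapping families $\cF_r$ such that $\osc(\zeta;I)\ge\lambda_r$ and $\min_I|\zeta|\ge\lambda_r$ for all $I\in\cF_r$, and
\begin{align*}
\Big|\int_0^1\zeta\cdot d\xi\Big|\le9\sum_{r\ge1}\lambda_r\sum_{I\in\cF_r}|\xi_I| .
\end{align*}
\end{lemma}

\begin{proof}
An interval on which $\zeta$ has oscillation at least $\lambda$ can be cut into pieces with oscillation in $[\lambda,2\lambda]$: cut each time the oscillation reaches $\lambda$, and join the remainder to the last piece. Start from $\cP_0=\{[0,1]\}$, and obtain $\cP_r$ by cutting in this way, with $\lambda=\lambda_r$, every member of $\cP_{r-1}$ of oscillation at least $\lambda_r$. For $r\ge1$, either $\cP_r=\{[0,1]\}$ with oscillation below $\lambda_r$, or all members of $\cP_r$ have oscillation in $[\lambda_r,2\lambda_r]$.

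Let $\cF_r$ consist of the members of $\cP_r$ on which $|\zeta|\ge\lambda_r$. Since $\zeta_0=0$, it never contains $[0,1]$, so it has both required properties. Let $\zeta^r$ be the step function equal to $\zeta_{\min I}$ on $I\in\cF_r$ and to zero elsewhere. Then $\zeta^0=0$ and $|\zeta-\zeta^r|\le3\lambda_r$. Every member of $\cF_{r-1}$ is a union of members of $\cF_r$. So, apart from endpoints, $\zeta^r-\zeta^{r-1}$ is constant on each $I\in\cF_r$, vanishes elsewhere, and is bounded by $9\lambda_r$. Integrate against $\xi$ and sum over $r$.
\end{proof}

\subsection{The first two levels}

\begin{prop}\label{area}
Let $z$ be a difference with $\|z_I\|\le\epsilon$ for all $I$, and let $w$ be normalised. Then $\Gamma=\int_0^1z\otimes dw$ satisfies $\|\Gamma\|\le C\phi_2(\epsilon)$.
\end{prop}

\begin{proof}
For $\rho=1$, apply \eqref{holder} to the Riemann sums. Now let $\rho>1$.

\textbf{Step 1: singular values.} The Riemann sums $S_k=\sum_{I\in D_k}z_{\min I}\otimes w_I$ converge to $\Gamma$. By \eqref{gramz} and \eqref{holder},
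\begin{align}\label{dyadic}
\|S_{k+1}-S_k\|=\Big\|\sum_{I\in D_k}z_{I^-}\otimes w_{I^+}\Big\|\le C2^{-k\frac{2-\rho}{2\rho}} .
\end{align}
Let $M\ge0$ be the least integer with $2^{-M/(2\rho)}\le\epsilon$. Then $M+1\le C\ell(\epsilon)$, $\|\Gamma-S_M\|\le C\epsilon^{2-\rho}$, and $S_M$ has rank at most $2^M$.

Let $\Gamma=\sum_js_je_j\otimes f_j$ be a singular value decomposition with $s_1\ge s_2\ge\dots$, padded with zeros for $j>\dim H$. Truncating it gives the best approximation of a given rank, so $\sum_{j>2^M}s_j^2\le C\epsilon^{4-2\rho}$. For $0\le m\le M$, put $B_m=\{j:2^m\le j<2^{m+1}\}$ and $t_m=\sum_{j\in B_m}s_j$. We have $s_1=t_0$, and $s_j\le2^{-m}t_m$ for $j\in B_{m+1}$. Therefore
\begin{align}\label{svd}
\|\Gamma\|^2\le3|t|_*^2+C\epsilon^{4-2\rho}.
\end{align}

Let $P_m$ and $Q_m$ be the orthogonal projections onto the spans of $(e_j)_{j\in B_m}$ and $(f_j)_{j\in B_m}$. We have $t_m=\int\zeta^m\cdot d\xi^m$, where $\zeta^m=(\langle z,e_j\rangle)_{j\in B_m}$ and $\xi^m=(\langle w,f_j\rangle)_{j\in B_m}$. Lemma \ref{young} provides families $\cF^m_r$ such that
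\begin{align}\label{tb}
|t|_*\le9\sum_{r\ge1}\lambda_r|b^r|_*,\qquad b^r_m=\sum_{I\in\cF^m_r}\|Q_mw_I\|,\qquad\lambda_r=2^{-r}\epsilon .
\end{align}
In the next two steps we fix $r$ and write $\lambda=\lambda_r$.

\textbf{Step 2: non-overlapping subfamilies.} Suppose that $\cA_m\subset\cF^m_r$, and that intervals from different $\cA_m$ are disjoint. Let $n_m(u)$ be the number of $I\in\cA_m$ with $\|Q_mw_I\|\ge u$. Lemma \ref{count}, applied to $z$ and to $w$, gives $|n(u)|_*\le4\min\{\lambda^{-\rho},u^{-\rho}\}$. Hence
\begin{align}\label{sub}
\Big|\Big(\sum_{I\in\cA_m}\|Q_mw_I\|\Big)_m\Big|_*\le\int_0^\infty|n(u)|_*\,du\le C\lambda^{1-\rho}.
\end{align}

\textbf{Step 3: random selection.} At each time $s$ we have $\sum_m\|P_mz_s\|^2\le\epsilon^2$, while $\|P_mz\|\ge\lambda$ on the intervals of $\cF^m_r$. So each $s$ is covered by $\cF^m_r$ for at most $\chi=\min\{4^r,M+1\}$ values of $m$.

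Select each $m$ independently with probability $\frac1{2\chi}$. If $m$ is not selected, let $\cA_m$ be empty. If it is selected, let $\cA_m$ consist of those $I\in\cF^m_r$ whose left endpoint is covered by no other selected family. When two intervals meet, one contains the left endpoint of the other. Hence Step 2 applies to every outcome. Given that $m$ is selected, each $I\in\cF^m_r$ belongs to $\cA_m$ with probability at least $\frac12$. By Jensen's inequality,
\begin{align*}
E\Big(\sum_{I\in\cA_m}\|Q_mw_I\|\Big)^2\ge\frac1{2\chi}\Big(\frac{b^r_m}2\Big)^2 .
\end{align*}
Together with \eqref{sub}, this gives $|b^r|_*\le C\sqrt\chi\,\lambda^{1-\rho}$. Since $1<\rho<2$, \eqref{tb} yields
\begin{align*}
|t|_*\le C\epsilon^{2-\rho}\sum_{r\ge1}2^{-r(2-\rho)}\min\{2^r,\sqrt{M+1}\}\le C\epsilon^{2-\rho}(M+1)^{\frac{\rho-1}2},
\end{align*}
and the claim follows from \eqref{svd}.
\end{proof}

For an $\epsilon$-normalised pair, define the deterministic tensors
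\begin{align*}
\bx^{(i_1\dots i_n)}_{s,t}=\int_{s<u_1<\dots<u_n<t}dx^{i_1}_{u_1}\otimes\dots\otimes dx^{i_n}_{u_n}\in H^{\otimes n},
\end{align*}
and define $\by$ in the same way. These are blocks of the iterated integrals of a curve in $H^d$, so they satisfy the analogue of \eqref{chen}.

\begin{cor}\label{two}
The estimate \eqref{Sn} holds for $n=1,2$. Moreover, for all $i,j$ and $I$,
\begin{align}\label{tensor2}
\|\bx^{(ij)}_I-\by^{(ij)}_I\|\le C\phi_2(\epsilon)|I|^{1/2}.
\end{align}
\end{cor}

\begin{proof}
Integration by parts gives
\begin{align*}
\bx^{(ij)}_{0,1}-\by^{(ij)}_{0,1}=\int_0^1z^i\otimes dx^j+y^i_1\otimes z^j_1-\int_0^1dy^i\otimes z^j .
\end{align*}
Proposition \ref{area} now proves \eqref{tensor2} for $I=[0,1]$. Rescaling and \eqref{phiscale} give the general case. The estimate \eqref{Sn} is trivial for $n=1$. For $i\ne j$, independence gives $\X^{(ij)}=W_2(\bx^{(ij)})$ and $\Y^{(ij)}=W_2(\by^{(ij)})$, so \eqref{tensor2} applies. For $i=j$, use $\X^{(ii)}=\frac12(\X^{(i)})^2$ and \eqref{hyper}.
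\end{proof}

\section{Main estimates}

\subsection{Higher level estimates}

The third level has a component in the first Wiener chaos, which involves the variance function. We first bound the increments of this function, using a decomposition of Rademacher--Menshov type.

\begin{lemma}\label{variance}
Let $\rho>1$, and let $x,y$ be normalised with $\|x_I-y_I\|\le\epsilon$ for all $I$. Put $g_t=\|x_t\|^2$ and $f_t=\|x_t\|^2-\|y_t\|^2$. If $\nu\ge1$ and $\cF$ is a non-overlapping family of at most $\nu$ intervals, then
\begin{align}
\sum_{I\in\cF}|g_I|&\le C\nu^{1/\rho'}(\log2\nu)^{1-\frac1{2\rho}},\label{gbound}\\
\sum_{I\in\cF}|f_I|&\le C\sum_{k\ge0}\min\big\{\nu\epsilon2^{-\frac k{2\rho}},\ \nu^{1/\rho'}\big\}.\label{fbound}
\end{align}
\end{lemma}

\begin{proof}
Adding and subdividing intervals can only increase the left-hand sides. After increasing $\nu$ by a factor of at most $6$, we may assume that $\cF$ is a partition $I_1,\dots,I_\nu$ of $[0,1]$, listed in order, with $\nu=2^M$. For $0\le k\le M$, let $\cB_k$ be the partition into $2^k$ blocks, each made of $2^{M-k}$ consecutive intervals. In this proof, $J^-$ and $J^+$ are the left and right blocks of $\cB_{k+1}$ inside $J\in\cB_k$. The interval $[0,\min I_a]$ is the union of the $J^-$ for which $I_a\subset J^+$. Therefore
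\begin{align}\label{gdec}
g_{I_a}=\|x_{I_a}\|^2+2\sum_{k<M}\ \sum_{J\in\cB_k:\,I_a\subset J^+}\langle x_{J^-},x_{I_a}\rangle .
\end{align}
Put $u_J=\sum_{I_a\subset J^+}\operatorname{sgn}(g_{I_a})x_{I_a}$. By concavity, $\sum_a\|x_{I_a}\|^2\le\nu^{1/\rho'}$ and $\sum_{J\in\cB_k}\|x_{J^-}\|^2\le2^{k/\rho'}$. The Cauchy--Schwarz inequality gives
\begin{align}\label{gcs}
\sum_a|g_{I_a}|\le\nu^{1/\rho'}+2\sum_{k<M}2^{\frac k{2\rho'}}\Big(\sum_{J\in\cB_k}\|u_J\|^2\Big)^{1/2}.
\end{align}
Let $\Pi_l$ be the set of pairs $(a,b)$ for which the smallest block containing $I_a$ and $I_b$ belongs to $\cB_l$. Let $\beta_l$ be the $\ell^\rho$ norm of $\langle x_{I_a},x_{I_b}\rangle$ over $\Pi_l$. Then $\#\Pi_l\le\nu^22^{-l}$ and $\sum_l\beta_l^\rho\le1$. By H\"older's inequality,
\begin{align*}
\sum_{J\in\cB_k}\|u_J\|^2\le\sum_{l=k}^M\beta_l\,(\nu^22^{-l})^{1/\rho'} .
\end{align*}
The sum over $k$ in \eqref{gcs} is thus at most
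\begin{align*}
\nu^{1/\rho'}\sum_{l=0}^M\beta_l^{1/2}\sum_{k\le l}2^{-\frac{l-k}{2\rho'}}\le C\nu^{1/\rho'}(M+1)^{1-\frac1{2\rho}},
\end{align*}
which proves \eqref{gbound}.

The formula \eqref{gdec} also holds for $f$, with $\langle x_I,x_J\rangle$ replaced by $Q(I,J)=\langle x_I,x_J\rangle-\langle y_I,y_J\rangle$. Fix $k<M$, and sum $|Q(J^-,I_a)|$ over $J\in\cB_k$ and $I_a\subset J^+$. The rectangles $J^-\times I_a$ are at most $\nu$ distinct cells of one grid, so the sum is at most $2\nu^{1/\rho'}$. On the other hand, with $z=x-y$,
\begin{align*}
|Q(J^-,I_a)|=|\langle z_{J^-},x_{I_a}\rangle+\langle y_{J^-},z_{I_a}\rangle|\le2\epsilon|J|^{\frac1{2\rho}},
\qquad\sum_{J\in\cB_k}|J|^{\frac1{2\rho}}\le2^{k}2^{-\frac k{2\rho}} .
\end{align*}
So the sum is also at most $2\nu\epsilon2^{-k/(2\rho)}$. The sum $\sum_a|Q(I_a,I_a)|$ obeys the same two bounds with $k=M$. This proves \eqref{fbound}.
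\end{proof}

\begin{theorem}\label{three}
The estimate \eqref{Sn} holds for $n=3$.
\end{theorem}

\begin{proof}
As in \cite{FR14}, the shuffle identities reduce the number of coordinates to consider. By \eqref{shuffle}, \eqref{hyper}, \eqref{loc1} and Corollary \ref{two}, it is enough to treat the words $ijl$ with $l\notin\{i,j\}$. For these, Wick's formula and independence give
\begin{align*}
\X^{(ijl)}_{0,1}=W_3\big(\bx^{(ijl)}_{0,1}\big)+\frac{\delta_{ij}}2\int_0^1\|x^i_t\|^2\,dx^l_t ,
\end{align*}
and the same formula holds for $\Y$. We compare the two terms separately.

\textbf{1. The third chaos.} By \eqref{chen},
\begin{align*}
\bx^{(ijl)}_{0,1}=\sum_{k\ge0}\sum_{I\in D_k}\big(\bx^{(ij)}_{I^-}\otimes x^l_{I^+}+x^i_{I^-}\otimes\bx^{(jl)}_{I^+}\big).
\end{align*}
The two summands are handled in the same way, up to a permutation of the tensor factors, so we consider the first. Subtracting its counterpart for $\by$ leaves
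\begin{align}\label{split}
(\bx^{(ij)}_{I^-}-\by^{(ij)}_{I^-})\otimes x^l_{I^+}+\by^{(ij)}_{I^-}\otimes z^l_{I^+}.
\end{align}
By \eqref{holder} and \eqref{tensor2}, the sum over $I\in D_k$ of the first term has norm at most $C\phi_2(\epsilon)2^{k(1/\rho'-1/2)}$. This is summable in $k$ because $\rho'>2$.

In the second term, expand
\begin{align*}
\by^{(ij)}_{I^-}=\sum_{r>k}\ \sum_{J\in D_r,\,J\subset I^-}y^i_{J^-}\otimes y^j_{J^+}.
\end{align*}
Fix $k<r$, and apply \eqref{holder} with $w=y^j$ to the vectors $u_J=y^i_{J^-}\otimes z^l_{I^+}$, where $I\in D_k$ is determined by $J\subset I^-$. We have $|\langle u_J,u_{J'}\rangle|\le\epsilon^2|\langle y^i_{J^-},y^i_{J'^-}\rangle|$. By \eqref{gramz}, the contribution of $(k,r)$ has norm at most $2\epsilon2^{-r(2-\rho)/(2\rho)}$. The sum over $0\le k<r$ is at most $C\epsilon$. Altogether, $\|\bx^{(ijl)}_{0,1}-\by^{(ijl)}_{0,1}\|\le C\phi_2(\epsilon)$.

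\textbf{2. The first chaos.} Put $g=\|x^i\|^2$ and $f=\|x^i\|^2-\|y^i\|^2$, so that $|g|\le1$ and $|f|\le2\epsilon$. We have to bound $\int g\,dz^l+\int f\,dy^l\in H$. Take the inner product with a unit vector $e$, and set $\zeta=\langle z^l,e\rangle$ and $h=\langle y^l,e\rangle$. It suffices to prove
\begin{align*}
\Big|\int_0^1g\,d\zeta\Big|+\Big|\int_0^1f\,dh\Big|\le C\phi_3(\epsilon).
\end{align*}
Integrating either term by parts costs at most $2\epsilon$.

Let $\rho=1$. For any partition $(I_a)$ we have $g_{I_a}=\sum_{\max\{b,c\}=a}\langle x^i_{I_b},x^i_{I_c}\rangle$ and $\|\sum_a\pm y^l_{I_a}\|\le1$. So $g$ and $h$ have total variation at most $1$, and both integrals are bounded by $2\epsilon$.

Let $\rho>1$. Apply Lemma \ref{young} to $\int\zeta\,dg$. By Lemma \ref{count} with $M=0$, the family $\cF_r$ has at most $4\lambda_r^{-\rho}$ members. Hence \eqref{gbound} gives
\begin{align*}
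\Big|\int_0^1\zeta\,dg\Big|\le C\sum_{r\ge1}\lambda_r^{2-\rho}\big(\log(8\lambda_r^{-\rho})\big)^{\kappa_3}\le C\phi_3(\epsilon).
\end{align*}
We treat $\int h\,df$ in the same way, now with $\lambda_r=2^{-r}$ and \eqref{fbound}. Writing $\epsilon_k=\epsilon2^{-k/(2\rho)}$, we obtain
\begin{align*}
\Big|\int_0^1h\,df\Big|\le C\sum_{k\ge0}\sum_{r\ge1}\min\big\{\epsilon_k2^{r(\rho-1)},\,2^{-r(2-\rho)}\big\}
\le C\sum_{k\ge0}\epsilon_k^{2-\rho}\le C\epsilon^{2-\rho}.
\end{align*}
This completes the proof.
\end{proof}

The remaining levels follow by the induction of Lyons' extension theorem (\cite{L98}). That three levels suffice to start it was also used in \cite{GK23}.

\begin{theorem}\label{all}
The estimates \eqref{Sn}, \eqref{loc1} and \eqref{loc2} hold for every $n\ge1$.
\end{theorem}

\begin{proof}
Let $n\ge4$, and assume the estimates on all lower levels. For $I\in D_k$ and $1\le j<n$, H\"older's inequality and \eqref{hyper} give
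\begin{align*}
\big|\X^j_{I^-}\otimes\X^{n-j}_{I^+}-\Y^j_{I^-}\otimes\Y^{n-j}_{I^+}\big|_{L^2}\le C\phi_3(\epsilon)2^{-k\frac{n-2+\rho}{2\rho}} .
\end{align*}
Since $\frac{n-2+\rho}{2\rho}\ge\frac{2+\rho}{2\rho}>1$, these bounds can be summed in \eqref{chen}. This proves \eqref{Sn} on level $n$, because $\phi_n=\phi_3$.
\end{proof}

\subsection{Lower bounds}

We take $d=2$; further components may be set to zero. Call $(X,Y)$ \emph{admissible} if it is a continuous centered Gaussian process on a compact interval with independent pairs $(X^i,Y^i)$, $V_\rho(R_{(X,Y)})\le C$ and $\sup_t|X_t-Y_t|_{L^2}\le C\epsilon$. In this subsection $\epsilon$ is sufficiently small, and $\gamma,\gamma',\gamma_i,\tilde\gamma_i$ are independent standard Gaussian variables. All our examples are piecewise smooth, so their lifts are the classical ones.

\begin{prop}\label{low1}
There is an admissible pair with $E\varrho^1_{\sigma\var}(\X,\Y)\ge c\epsilon^{1-2\rho/\sigma}$.
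\end{prop}

\begin{proof}
Fix smooth functions $p_1,p_2$ with compact support in $(0,1)$ and $\int p_1\,dp_2=1$. Let $\nu=\lceil\epsilon^{-2\rho}\rceil$, $a=\nu^{-1/(2\rho)}$, $Y=0$ and
\begin{align}\label{loops}
X_t=a\sum_{i=0}^{\nu-1}\big(\gamma_i\,p_1(\nu t-i),\ \tilde\gamma_i\,p_2(\nu t-i)\big),\qquad t\in[0,1].
\end{align}
Let $R$ be the covariance of either component. The functions $R(s,\cdot)$ and $\partial_sR(s,\cdot)$ have total variation at most $Ca^2$ and $Ca^2\nu$ respectively. For any partitions $\cP$ and $\cP'$, it follows that
\begin{align}\label{loopmixed}
\sum_{I\in\cP}\Big(\sum_{J\in\cP'}|R(I\times J)|\Big)^\rho\le Ca^{2\rho}\sum_{I\in\cP}\min\{1,\nu|I|\}^\rho\le C .
\end{align}
So the pair is admissible. The $\sigma$-variation of $X^1$ is at least $ca(\sum_i|\gamma_i|^\sigma)^{1/\sigma}\ge ca\nu^{1/\sigma-1}\sum_i|\gamma_i|$, which has mean at least $c\epsilon^{1-2\rho/\sigma}$.
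\end{proof}

The logarithms require covariances with many frequencies. We say that $F\in C^2([0,1]^2)$ has \emph{frequency $\nu$} if there are $m>0$ and a function $\mu\ge0$ such that
\begin{align*}
|\partial_s^\alpha\partial_t^\beta F(s,t)|\le\nu^\alpha m^\beta\mu(s-t)\quad(\alpha,\beta\in\{0,1\}),\qquad
\nu m\int_{-1}^1\mu^\rho\le C .
\end{align*}

\begin{lemma}\label{kernel}
Let $\rho>1$. If $F_1,\dots,F_L$ have frequencies $\nu_k$ with $\nu_{k+1}\ge2\nu_k$, with a common constant, then $V_\rho(\sum_kF_k;[0,1]^2)\le C$ independently of $L$.
\end{lemma}

\begin{proof}
For real $u,v$ we have $|u-v|^\rho\le2^{\rho-1}\big||u|^{\rho-1}u-|v|^{\rho-1}v\big|$. Hence every $C^1$ function satisfies $|\varphi|_{\rho\var}^\rho\le C\int|\varphi|^{\rho-1}|\varphi'|$. If $F$ has frequency $\nu$, this gives $|F(s,\cdot)|_{\rho\var}\le C\nu^{-1/\rho}$ and $|\partial_sF(s,\cdot)|_{\rho\var}\le C\nu^{1-1/\rho}$. Therefore, for every interval $I$ and every partition $\cP'$,
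\begin{align*}
\Big(\sum_{J\in\cP'}\Big|\sum_kF_k(I\times J)\Big|^\rho\Big)^{1/\rho}\le C\sum_k\nu_k^{-1/\rho}\min\{1,\nu_k|I|\}\le C|I|^{1/\rho}.
\end{align*}
Raise this to the power $\rho$ and sum over $I\in\cP$.
\end{proof}

Fix a smooth positive definite function $\psi$ supported in $[-1,1]$ with $0\le\psi\le\psi(0)=1$, for example the normalised convolution square of a smooth even bump. Let $U^k,\tilde U^k$ be independent smooth centered Gaussian processes with covariance $\psi(s-t)$, independent of $\gamma$ and $\gamma'$.

\begin{prop}\label{low2}
Let $\rho>1$. There is an admissible pair with $|\X^2_{0,1}-\Y^2_{0,1}|_{L^2}\ge c\phi_2(\epsilon)$.
\end{prop}

\begin{proof}
Let $L=\lfloor\frac12\log_2\frac1\epsilon\rfloor$, $a=\epsilon/\sqrt L$, $j_k=4^k$ and $\nu_k=2^ka^{-\rho}$. For $k\le L$ we have $j_k/\nu_k\le\sqrt\epsilon$. Take $Y=0$, $X^1=\sum_{k=1}^LA^k$ and $X^2=\sum_{k=1}^LB^k$, where
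\begin{align*}
A^k_t=aU^k_{j_kt}\sin(\nu_kt),\qquad B^k_t=a\tilde U^k_{j_kt}\cos(\nu_kt).
\end{align*}
Then $|X_t|_{L^2}=\epsilon$. The covariances of $A^k$ and $B^k$ have frequency $\nu_k$: take $m=\nu_k$ and $\mu=Ca^2\mathbf 1_{[-1/j_k,1/j_k]}$, and note that $\nu_k^2a^{2\rho}=j_k$. By Lemma \ref{kernel}, the pair is admissible.

We have $\X^{(12)}_{0,1}=\sum_{k,l}\int A^kdB^l$, and the summands are orthogonal in $L^2$. Dropping the index $k$, a diagonal summand equals
\begin{align*}
-a^2\nu\int_0^1U_{jt}\tilde U_{jt}\sin^2(\nu t)\,dt+a^2j\int_0^1U_{jt}\tilde U'_{jt}\sin(\nu t)\cos(\nu t)\,dt .
\end{align*}
The first integral has second moment
\begin{align*}
\int_0^1\!\!\int_0^1\psi(j(s-t))^2\sin^2(\nu s)\sin^2(\nu t)\,ds\,dt\ge c/j,
\end{align*}
because $\nu/j$ is large. The second has second moment at most $\iint|\psi\psi''|(j(s-t))\,ds\,dt\le C/j$. So each diagonal summand has $L^2$ norm at least $ca^2\nu/\sqrt j=ca^{2-\rho}$, and
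\begin{align*}
|\X^{(12)}_{0,1}|_{L^2}\ge c\sqrt L\,a^{2-\rho}=c\epsilon^{2-\rho}L^{\frac{\rho-1}2}.\qquad\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{low3}
Let $\rho>1$ and $N\ge3$. There is an admissible pair on $[0,2]$ with $|\X^N_{0,2}-\Y^N_{0,2}|_{L^2}\ge c\phi_N(\epsilon)$.
\end{prop}

\begin{proof}
Let $L=\lfloor\rho\log_2\frac1\epsilon\rfloor$, $\nu=2\pi2^L$ and $b=\nu^{-1/\rho}L^{-1/(2\rho)}$. On $[0,1]$ define
\begin{align*}
X^1_t=Y^1_t=\sum_{k=1}^L\big(2^{-\frac k{2\rho}}+b\,2^{\frac k{2\rho}}\cos\nu t\big)U^k_{2^kt},\qquad
X^2_t=\epsilon\gamma\sin\nu t,\qquad Y^2_t=0 .
\end{align*}
The covariance of $X^2$ has frequency $\nu$, with $m=\nu$ and $\mu=\epsilon^2$. The covariance of $X^1$ is
\begin{align*}
R(s,t)=\sum_{k=1}^L\psi(2^k(s-t))\big(2^{-k/\rho}+b\cos\nu t+b\cos\nu s+b^22^{k/\rho}\cos\nu s\cos\nu t\big).
\end{align*}
We apply Lemma \ref{kernel} to the four resulting sums. Write $\mathbf 1_k$ for the indicator of $[-2^{-k},2^{-k}]$.
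\begin{itemize}
\item The $k$-th term of the first sum has frequency $2^k$, with $m=2^k$ and $\mu=C2^{-k/\rho}\mathbf 1_k$.
\item The $k$-th term of the second sum has frequency $2^k$, with $m=\nu$ and $\mu=Cb\mathbf 1_k$. The third sum is the transpose of the second.
\item The fourth sum as a whole has frequency $\nu$, with $m=\nu$ and $\mu(u)=Cb^2\min\{|u|^{-1},\nu\}^{1/\rho}$. Indeed, $\int_{-1}^1\mu^\rho\le Cb^{2\rho}L=C\nu^{-2}$.
\end{itemize}
Thus the pair is admissible on $[0,1]$.

Let $g_t=E(X^1_{0,t})^2=R(t,t)-2R(0,t)+R(0,0)$. Then
\begin{align*}
E\big[\X^{(112)}_{0,1}\,\big|\,\gamma\big]=\frac{\epsilon\gamma}2\,\nu\int_0^1g_t\cos\nu t\,dt .
\end{align*}
We have $R(t,t)=c_1+2bL\cos\nu t+c_2\cos^2\nu t$ with $c_1,c_2$ independent of $t$. So $R(t,t)+R(0,0)$ contributes exactly $\nu bL$ to $\nu\int g_t\cos\nu t\,dt$. Next,
\begin{align*}
R(0,t)=\sum_{k=1}^L\psi(2^kt)\big[(2^{-k/\rho}+b)+(b+b^22^{k/\rho})\cos\nu t\big].
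\end{align*}
Integration by parts gives $|\nu\int_0^1\psi(2^kt)\cos\nu t\,dt|\le C$. Also $\int_0^1\psi(2^kt)\,dt\le2^{-k}$ and $b2^{k/\rho}\le1$. The contribution of $R(0,t)$ is therefore at most $C(1+bL+\nu b)\le C\nu b$ in absolute value. For small $\epsilon$ we conclude that
\begin{align*}
|\X^{(112)}_{0,1}|_{L^2}\ge c\,\epsilon\nu bL=c\,\epsilon\,\nu^{1/\rho'}L^{1-\frac1{2\rho}}\ge c\phi_3(\epsilon).
\end{align*}

Finally, continue both $X$ and $Y$ on $[1,2]$ with constant velocity $(\gamma',0)$. The pair stays admissible. Consider the word $1121\dots1$ of length $N$. The corresponding coordinate of $\Y_{0,2}$ vanishes. By Chen's identity, that of $\X_{0,2}$ is a polynomial of degree $N-3$ in $\gamma'$. Its coefficients are independent of $\gamma'$, and the leading one is $\X^{(112)}_{0,1}/(N-3)!$. Projecting onto the Hermite polynomial of degree $N-3$ in $\gamma'$ shows that its $L^2$ norm is at least $c|\X^{(112)}_{0,1}|_{L^2}$.
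\end{proof}

\begin{remark}\label{couplings}
The theorem fails for couplings that are not jointly Gaussian. Take $X$ from \eqref{loops}, with coefficient vectors $v=(\gamma_i)$ and $\tilde v=(\tilde\gamma_i)$. Define $Y$ by replacing $\tilde v$ with its reflection $\tilde v-2\langle v,\tilde v\rangle v/|v|^2$. Then $X$ and $Y$ have the same law, and $\sup_t|X_t-Y_t|_{L^2}$ has order $\delta=a\nu^{-1/2}$. But $\X^{(12)}_{0,1}-\Y^{(12)}_{0,1}=2a^2\langle v,\tilde v\rangle$ has $L^2$ norm $2\delta^{(2-\rho)/(1+\rho)}$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
For parts 1 and 2, Lemma \ref{reduction} allows us to assume that $(X,Y)$ is $\epsilon$-normalised, with $\epsilon\le2$. Part 1 is then Theorem \ref{all} combined with \eqref{hyper}.

For part 2, consider the first level and put $Z=X-Y$. An interval with dyadic endpoints is a non-overlapping union of dyadic intervals, at most two from each $D_k$. Minkowski's inequality and continuity give
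\begin{align*}
|Z|_{\sigma\var}\le2\sum_{k\ge0}\Big(\sum_{I\in D_k}|Z_I|^\sigma\Big)^{1/\sigma}.
\end{align*}
We may assume $q\ge\sigma$. Since $\sigma>2\rho$, the $L^q$ norm of the right-hand side is at most
\begin{align*}
C\sqrt q\sum_{k\ge0}2^{k/\sigma}\min\{\epsilon,2^{-\frac k{2\rho}}\}\le C\sqrt q\,\epsilon^{1-\frac{2\rho}\sigma}.
\end{align*}

Now let $N\ge2$, let $\theta$ be as in \eqref{theta}, and put $\eta=\epsilon^{1-2\rho/\sigma}+\phi_N(\epsilon)$. For $n\le N$, \eqref{loc2} gives
\begin{align*}
|\X^n_I-\Y^n_I|_{L^2}\le C\eta|I|^{\frac{n-\theta}{2\rho}} .
\end{align*}
This is immediate if $\theta=2-\rho$. If $\theta<2-\rho$, it follows from $\min\{1,\phi_n(u)\}\le Cu^\theta$. We apply Lemma \ref{kolmogorov} with $\beta=\frac1{2\rho}>\frac1\sigma$ and $\delta=\frac{1-\theta}{2\rho}\ge\frac1\sigma$. Choose $\beta'\in(\frac1\sigma,\beta)$ and $\delta'\in(0,\delta)$ with $\beta'+\delta'\ge\frac2\sigma$. Then $\delta'+(n-1)\beta'\ge\frac n\sigma$ for $n\ge2$. Hence, for $2\le n\le N$ and all $I$,
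\begin{align*}
|\X^n_I-\Y^n_I|\le\Theta_n|I|^{n/\sigma},\qquad|\Theta_n|_{L^q}\le Cq^{n/2}\eta .
\end{align*}
The $n$-th level of $\varrho^N_{\sigma\var}(\X,\Y)$ is at most $\Theta_n$, and part 2 follows.

For part 3 it suffices to consider small $\epsilon$, since an example for a fixed $\epsilon_0$ serves for all $\epsilon\in[\epsilon_0,1]$. After a linear time change and multiplication by a small constant, an admissible pair satisfies all the stated hypotheses. By \eqref{hyper}, lower bounds in $L^2$ on a fixed level also hold in $L^1$. If $\rho>1$ and $N\ge2$, Propositions \ref{low2} and \ref{low3} show that part 1 is sharp. If $\rho=1$ or $N=1$, take $Y_t=(t\gamma,0)$ and $X=(1+\epsilon)Y$. Finally, $\varrho^N_{\sigma\var}(\X,\Y)$ dominates both $|\X^N_{0,T}-\Y^N_{0,T}|$ and $\varrho^1_{\sigma\var}(\X,\Y)$. These examples and Proposition \ref{low1} therefore show that part 2 is sharp.
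\end{proof}

\section{Applications}

\subsection{Covariances of finite mixed variation}

Many standard processes have finite mixed variation
\begin{align*}
V_{1,\rho}(R;[s,t]^2)=\sup_{\cP,\cP'}\Big(\sum_{I\in\cP}\Big(\sum_{J\in\cP'}|R(I\times J)|\Big)^\rho\Big)^{1/\rho}\ \ge\ V_\rho(R;[s,t]^2).
\end{align*}
Examples are given in \cite{FGGR16}. They include fractional Brownian motion with Hurst index $\frac1{2\rho}\in(\frac14,\frac12]$. For this class, the exponent \eqref{theta} is attained without any correction.

\begin{prop}
Assume in Theorem \ref{main} that all $R_{X^i}$ and $R_{Y^i}$ satisfy $V_{1,\rho}\le K$. Then parts 1 and 2 hold with $\kappa_n=0$ for all $n$. In particular,
\begin{align*}
|\varrho^N_{\sigma\var}(\X,\Y)|_{L^q}\le Cq^{N/2}\epsilon^{\theta}\qquad(\epsilon\le1).
\end{align*}
For $d,N\ge2$, the order $\epsilon^\theta$ is sharp in this class.
\end{prop}

\begin{proof}
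We may assume $\rho>1$. The convexity, superadditivity and continuity used in Lemma \ref{reduction} hold equally for $V_{1,\rho}$. So we can add $V_{1,\rho}(R_x;I^2)\le|I|^{1/\rho}$ to the definition of a normalised curve, and this condition is preserved by rescaling. For $\nu$ non-overlapping intervals it gives
\begin{align}\label{l1}
\sum_{a,b}|\langle x_{I_a},x_{I_b}\rangle|\le\nu^{1/\rho'} .
\end{align}
The logarithms were introduced in two places only, Proposition \ref{area} and \eqref{gbound}. In the first, \eqref{l1} allows us to replace \eqref{dyadic} by
\begin{align*}
\|S_{k+1}-S_k\|\le C\min\{\epsilon,2^{-\frac k{2\rho}}\}\,2^{\frac k{2\rho'}} .
\end{align*}
Since $S_0=0$, summing over $k$ gives $\|\Gamma\|\le C\epsilon^{2-\rho}$. In the second, \eqref{l1} gives $\sum_{J\in\cB_k}\|u_J\|^2\le\nu^{1/\rho'}$, so \eqref{gcs} is at most $C\nu^{1/\rho'}$. The rest of the proof applies unchanged with $\kappa_n=0$.

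By \eqref{loopmixed}, a constant multiple of the process \eqref{loops} belongs to the class. It satisfies $|\X^{(12)}_{0,1}|_{L^2}=a^2\sqrt\nu\ge c\epsilon^{2-\rho}$. Together with Proposition \ref{low1}, this proves sharpness.
\end{proof}

\subsection{Rough differential equations}

Let $F=(F_1,\dots,F_d)$ be smooth bounded vector fields on $\R^e$ with bounded derivatives of all orders. Let $S^X$ and $S^Y$ solve $dS=F(S)\,d\X$ and $dS=F(S)\,d\Y$ with the same initial value.

\begin{prop}
Let $(X,Y)$ be as in Theorem \ref{main}, with $1<\rho<2$ and $\epsilon\le1$. For every $\delta>0$ there is $C=C(\delta,\rho,d,K,F)$ such that, with probability at least $1-\delta$,
\begin{align*}
\sup_{t\in[0,T]}|S^X_t-S^Y_t|\le C\epsilon^{2-\rho}\ell(\epsilon)^{1-\frac1{2\rho}} .
\end{align*}
The logarithm can be omitted if the components have $V_{1,\rho}\le K$.
\end{prop}

\begin{proof}
Take $\sigma=\sigma_*$ and $N=\lfloor\sigma\rfloor$. The solution map is Lipschitz from $\varrho^N_{\sigma\var}$ to the uniform norm on bounded sets of geometric $\sigma$-rough paths (\cite[Chapter 10]{FV10}). Theorem \ref{main}, applied to $(X-X_0,0)$ and $(Y-Y_0,0)$, bounds the mean distances of $\X$ and $\Y$ from the constant path. Applied to $(X,Y)$, it bounds their mean distance from each other by $C\phi_3(\epsilon)$. Markov's inequality gives the claim. The last statement follows in the same way from the previous proposition.
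\end{proof}

\section{Appendix}

The following is a Gaussian form of the Kolmogorov criterion in the appendix of \cite{RX13}; see also \cite[Theorem A.13]{FV10}. We include the proof to keep track of the dependence on $q$.

\begin{lemma}\label{kolmogorov}
Let $\X,\Y$ be continuous random multiplicative functionals on $[0,1]$ whose coordinates on level $n$ are polynomials of degree at most $n$ in a Gaussian vector. Suppose that for all $n\le N$ and all $I$,
\begin{align*}
|\X^n_I|_{L^2}+|\Y^n_I|_{L^2}\le C|I|^{n\beta},\qquad|\X^n_I-\Y^n_I|_{L^2}\le C\eta|I|^{\delta+(n-1)\beta}.
\end{align*}
Then, for $0<\beta'<\beta$, $0<\delta'<\delta$, $n\le N$ and $q\ge1$,
\begin{align*}
\Big|\sup_I\frac{|\X^n_I-\Y^n_I|}{|I|^{\delta'+(n-1)\beta'}}\Big|_{L^q}\le Cq^{n/2}\eta .
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\frac1q\le\frac12\min\{\beta-\beta',\delta-\delta'\}$. Put
\begin{align*}
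G_j=\sum_{k\ge0}2^{kj\beta'}\max_{J\in D_k}(|\X^j_J|+|\Y^j_J|),\qquad
G'_j=\sum_{k\ge0}2^{k(\delta'+(j-1)\beta')}\max_{J\in D_k}|\X^j_J-\Y^j_J| .
\end{align*}
Bounding each maximum by an $\ell^{Nq}$ norm and using \eqref{hyper}, we get $|G_j|_{L^{Nq}}\le Cq^{j/2}$ and $|G'_j|_{L^{Nq}}\le Cq^{j/2}\eta$.

By continuity, it suffices to consider $I$ with dyadic endpoints. Split it into consecutive dyadic intervals $J_a$, at most two from each $D_k$. Then
\begin{align*}
\sum_a(|\X^j_{J_a}|+|\Y^j_{J_a}|)\le2G_j|I|^{j\beta'},\qquad
\sum_a|\X^j_{J_a}-\Y^j_{J_a}|\le2G'_j|I|^{\delta'+(j-1)\beta'} .
\end{align*}
By Chen's identity, $\X^n_I$ is the sum of $\X^{n_1}_{J_{a_1}}\otimes\dots\otimes\X^{n_r}_{J_{a_r}}$ over all $a_1<\dots<a_r$ and all positive integers with $n_1+\dots+n_r=n$. Replacing $\X$ by $\Y$ one factor at a time gives
\begin{align*}
|\X^n_I-\Y^n_I|\le C|I|^{\delta'+(n-1)\beta'}\sum_{n_1+\dots+n_r=n}G'_{n_1}G_{n_2}\cdots G_{n_r}.
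\end{align*}
H\"older's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FGGR16} P.~Friz, B.~Gess, A.~Gulisashvili and S.~Riedel. The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory. \emph{Ann. Probab.} 44 (2016), 684--738.

\bibitem{FR14} P.~Friz and S.~Riedel. Convergence rates for the full Gaussian rough paths. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 154--194.

\bibitem{FV10G} P.~Friz and N.~Victoir. Differential equations driven by Gaussian signals. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 369--413.

\bibitem{FV10} P.~Friz and N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{FV11} P.~Friz and N.~Victoir. A note on higher dimensional $p$-variation. \emph{Electron. J. Probab.} 16 (2011), 1880--1899.

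\bibitem{GK23} P.~Gassiat and T.~Klose. Gaussian rough paths lifts via complementary Young regularity. arXiv:2311.04312, 2023.

\bibitem{H26} F.~Huber. Weak and strong discretization errors for signatures of Gaussian processes. arXiv:2611.08588, 2026.

\bibitem{J97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{L98} T.~Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} 14 (1998), 215--310.

\bibitem{RX13} S.~Riedel and W.~Xu. A simple proof of distance bounds for Gaussian rough paths. \emph{Electron. J. Probab.} 18 (2013), no.~108; arXiv:1206.5866.

\bibitem{Y36} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
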